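\documentclass[aps,pre,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Tt}{T_{\rm trc}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\state}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Exact Fluidization Boundary of a Layered Frustrated Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluid--solid boundary of the layered, infinite range frustrated lattice gas under gravity is studied rigorously, with no assumption of replica symmetry. In a deep column the transition is continuous down to exactly $\Tt=(5-\sqrt{17})/4$, and in this range the critical line and the fluid profile are obtained in closed form. At lower temperatures a density gap separates the two phases. The same bounds prove that the tricritical temperature of the Ghatak--Sherrington spin glass is $1/3$.
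\end{abstract}

\maketitle

A vibrated column of grains can be mobile near its free surface and jammed further down, where the weight of the material has raised the density \cite{jaeger}. A statistical theory of such a column should say where the two regions meet, and whether one turns into the other gradually or abruptly. These questions are hard because the dense region is a glass. Even to find where the fluid ends, one must compare its free energy with that of every glassy competitor.

The frustrated lattice gas (FLG) represents the steric constraints between grains by quenched couplings between their orientations \cite{nicodemi}. Arenzon \cite{arenzon} introduced an infinite range version with $L$ layers in a gravitational field and solved it with the replica symmetric ansatz. He gave formulas for the critical temperature at zero and at infinite gravity, and reached the deep column by extrapolating numerical solutions. The extrapolation showed a fluid--solid interface that becomes discontinuous below a temperature $\Tt\simeq0.24$. The corresponding one-layer model, which includes the Ghatak--Sherrington (GS) spin glass \cite{gs}, has a tricritical point according to replica calculations, both symmetric \cite{ans,sna} and with full symmetry breaking \cite{cl}.

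Rigorous work has so far given the free energy, but not this phase diagram. Panchenko \cite{panchenko} proved a Parisi formula for the GS model and a criterion for paramagnetism at fixed density. He deduced paramagnetism wherever the density that maximizes the annealed free energy meets this criterion, and left the rest of the predicted diagram open. For layers of $\pm1$ spins, an annealed region is known in terms of recursively defined polynomials \cite{abcm}. Layered models have a non-convex covariance, and their free energy was identified only recently, for $\pm1$ spins \cite{cim}, spherical spins \cite{cm} and general spins \cite{bchim}. The last result is a variational formula over infinite dimensional objects. For the FLG it must still be optimized over all density profiles, including those that oscillate from layer to layer.

Here we carry out this optimization on the fluid side, up to and including the continuous transition. We obtain the critical temperature at finite $L$ and finite gravity. For $L\to\infty$ we obtain the whole continuous line, and we prove that it ends at $(5-\sqrt{17})/4=0.219\ldots$, which corrects the estimate $0.24$. This is the value that the replica method predicts for one layer \cite{ans,sna}. To our knowledge it had not been proved for either model, nor had the value $1/3$ for the GS model.

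Each of the $L$ layers has $N$ sites. A site has an occupation $n=0,1$ and an orientation $S=\pm1$, and we write $\sigma=Sn$. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\ell=1}^{L-1}\sum_{i,j=1}^N\Big(J^\ell_{ij}\sigma_i^\ell\sigma_j^{\ell+1}+\frac{K}{2N}n_i^\ell n_j^{\ell+1}\Big)-\sum_{\ell=1}^L\mu_\ell\sum_{i=1}^N n_i^\ell ,
\end{equation}
where the $J^\ell_{ij}$ are independent centered Gaussians of variance $1/(2N)$, and $\mu_\ell=\mu_0+g\ell/L$ increases downwards. Summing over all pairs with halved variance and halved $K$ is the reading of Ref.~\cite{arenzon} that gives its free energy. That paper has $K=-1$, and we allow $-1\le K\le0$. The temperature is $T=1/\beta$. We set
\begin{equation}
c=\frac{\beta^2}{4}+\frac{\beta K}{2}\ge-\frac14,\qquad s(d)=-d\ln d-(1-d)\ln(1-d),\qquad \logit d=\ln\frac{d}{1-d}.
\end{equation}

Let $\Sigma(d)$ be the set of $\sigma$ with layer densities $d=(d_1,\dots,d_L)$, and put $d_0=d_{L+1}=0$. Let $X(\sigma)=\beta\sum J^\ell_{ij}\sigma_i^\ell\sigma_j^{\ell+1}$. Its covariance is $\frac12N\beta^2\sum_\ell R_\ell R_{\ell+1}$, where $R_\ell=N^{-1}\sum_i\sigma_i^\ell\tau_i^\ell$ is the overlap of two configurations. With $\E$ the disorder average, define
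\begin{equation}
F_N(d)=\frac1N\E\ln\frac1{|\Sigma(d)|}\sum_{\sigma\in\Sigma(d)}e^{X(\sigma)},\qquad
\Psi_N(d)=\frac{\beta^2}{4}\sum_\ell d_\ell d_{\ell+1}-F_N(d).
\end{equation}
Thus $\Psi_N\ge0$ is the gap between the annealed and the quenched values. Adding or removing at random at most $\epsilon N$ particles per layer changes $X$ by $O(N\sqrt\epsilon\max_\ell\|J^\ell\|)$, so the $\Psi_N$ are equicontinuous. We let $N\to\infty$ along any sequence on which they converge uniformly for every $L$, and call the limit $\Psi$. The conclusions below hold for every such sequence, and we do not need the formula of Ref.~\cite{bchim}. Up to a constant, the logarithm of the weight of a profile, divided by $N$, tends to
\begin{equation}
\Phi(d)=A(d)-\Psi(d),\qquad A(d)=\sum_\ell\big[s(d_\ell)+\beta\mu_\ell d_\ell+c\,d_\ell d_{\ell+1}\big].
\end{equation}
There are polynomially many profiles, so by Gaussian concentration the equilibrium ones maximize $\Phi$. At fixed mean density $\rho$, the maximum is taken over $\sum_\ell d_\ell=\rho L$.

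We need four properties of $\Psi$. The first shows that it is equivalent to the spin glass order parameter. Call the couplings between layers $\ell$ and $\ell+1$ the bond $\ell$, and let $\langle\cdot\rangle$ be the Gibbs average on $\Sigma(d)$.

\state{Lemma 1.} \emph{Let $B$ be a set of bonds, and let $\Psi^B_N$ be the decrease of $\Psi_N$ when they are removed. Put $\alpha=\frac{\beta^2}4\sum_{\ell\in B}d_\ell d_{\ell+1}$. Then}
\begin{equation}\label{order}
0\le\Psi_N^B\le\Omega:=\frac{\beta^2}4\sum_{\ell\in B}\E\langle R_\ell R_{\ell+1}\rangle\le\sqrt{\alpha\Psi_N^B},\qquad\Psi^B_N\le\alpha .
\end{equation}

The bound $\Psi_N^B\le\Omega$ rests on a convexity property of the kind established in Ref.~\cite{bchim}, which credits the use of log-concavity to Aronow and Lopatto. We include a direct proof for the present case.

\emph{Proof.} Multiply the variances in $B$ by $t$. Gaussian integration by parts gives $\partial_t\Psi_N=\Omega(t)$. This lies in $[0,\alpha]$, because $\langle R_\ell R_{\ell+1}\rangle=N^{-2}\sum_{ij}\langle\sigma_i^\ell\sigma_j^{\ell+1}\rangle^2$ and $|R_\ell|\le d_\ell$. Hence $0\le\Psi^B_N\le\alpha$.

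Let $C$ be the covariance matrix of the part of $X$ that comes from $B$, at $t=1$. Let $p_\sigma(X)$ be the Gibbs weights and $e_\sigma$ the coordinate vectors of $\mathbb R^{\Sigma(d)}$. The Hessian of $\ln\sum_\sigma e^{X(\sigma)}$ is $\frac12\sum_{\sigma,\tau}p_\sigma p_\tau(e_\sigma-e_\tau)^{\otimes2}$. Applying the heat equation twice therefore gives
\[
\partial_t^2F_N=\frac1{8N}\sum_{\sigma,\tau}w_{\sigma\tau}''(0),\qquad w_{\sigma\tau}(u)=\E\,(p_\sigma p_\tau)\big(X+uC(e_\sigma-e_\tau)\big).
\]
Each $p_\sigma$ is log-concave, so $w_{\sigma\tau}$ is log-concave by Pr\'ekopa's theorem on marginals \cite{prekopa}. There is also a signed permutation of the sites of each layer that exchanges $\sigma$ and $\tau$. It flips the sites where they have opposite orientations, and pairs the sites occupied only in $\sigma$ with those occupied only in $\tau$. This map preserves the law of $X$ and reverses $C(e_\sigma-e_\tau)$, so $w_{\sigma\tau}$ is even. Hence $w''_{\sigma\tau}(0)\le0$, $\Psi_N$ is convex in $t$, and $\Psi_N^B\le\Omega$.

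Finally, $F_N$ is convex in $\lambda=\sqrt t$, and $F_N(\lambda)-F_N(0)\le\alpha\lambda^2$ by Jensen's inequality. Its tangent at $\lambda=1$, evaluated at $1-\epsilon$, gives $2\epsilon\Omega\le\Psi_N^B+\alpha\epsilon^2$. Optimizing over $\epsilon$ completes the proof. $\square$

\medskip
The next two properties decide when $\Psi$ vanishes. Let $V(d)$ be the symmetric $L\times L$ matrix whose only nonzero entries are $V_{\ell,\ell+1}=V_{\ell+1,\ell}=\beta^2d_\ell d_{\ell+1}/2$. For a single density $d$, define
\begin{equation}
\kappa(d)=\sqrt{d\,k(d)},\qquad k(d)=\max\Big\{d,\ \frac{2(1-d)}{9-7d}\Big\}.
\end{equation}
The function $\kappa$ is strictly increasing, and $\kappa(d)=d$ for $d\ge\hat d=(11-\sqrt{65})/14=0.2098\ldots$

\state{Lemma 2.} \emph{If $\|V(\kappa(d_1),\dots,\kappa(d_L))\|\le1$, then $\Psi(d)=0$. This holds in particular if $\kappa(d_\ell)\le T$ for all $\ell$.}

\medskip
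We use the second moment at fixed density. For one layer this is the conditioning method of Ref.~\cite{pwbm}, where the resulting optimization is treated numerically. We need an analytic bound that covers all densities.

\emph{Proof.} Take two independent uniform configurations of one layer of density $d\in(0,1)$. The probability that they share $N\zeta$ occupied sites and have overlap $R=\zeta m$ is at most $\exp\{-N[I(\zeta)+\zeta j(m)]+o(N)\}$. Here $j(m)=\ln2-s(\frac{1+m}2)$, and $I$ is the hypergeometric rate function, determined by
\[
I(d^2)=I'(d^2)=0,\qquad I''(\zeta)=\frac1\zeta+\frac2{d-\zeta}+\frac1{1-2d+\zeta}.
\]
We claim that
\begin{equation}\label{rate}
I(\zeta)+\zeta j(m)\ge R^2/(2\kappa^2).
\end{equation}
Put $w=\zeta/\kappa^2$ and $M(w)=\max_m[wm^2/2-j(m)]$. It suffices to show that $I(\kappa^2w)/\kappa^2\ge wM(w)$. For $w\le1$ we have $M=0$. At $w=1$ the right side and its derivative vanish, while $I$ and $I'$ are nonnegative because $\kappa^2\ge d^2$. It remains to compare second derivatives for $1<w<1/k$.

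The maximizer satisfies $m=\tanh(wm)$, and differentiation gives
\[
(wM)''=1/\gamma,\qquad 1-\gamma=(1-m^2)(w-1)/m^2 .
\]
Since $w=\sum_{n\ge0}m^{2n}/(2n+1)$, comparing ratios of successive Taylor coefficients gives $w\le(1-m^2)^{-1/3}$ and $3(w-1)/m^2\le(1-m^2)^{-2/3}$. Hence $w(1-\gamma)\le1/3$. It follows that $\gamma\ge2/3\ge2w(1-\gamma)$, that is, $(wM)''\le1+1/(2w)$. On the other side,
\[
\kappa^2I''\ge\frac1w+\frac{2k}{1-kw}+\frac{dk}{1-d}\ge\frac1{2w}+\frac{9k}2+\frac{dk}{1-d}\ge\frac1{2w}+1 .
\]
The second step is the Cauchy--Schwarz inequality for $(k/2)/(kw)+2k/(1-kw)$, and the third is the definition of $k$. This proves (\ref{rate}). For $d=1$ the bound is $j(m)\ge m^2/2$, and for $d=0$ the overlap vanishes.

Let $Z=\sum_{\Sigma(d)}e^X$. By (\ref{rate}), with $r_\ell=R_\ell/\kappa(d_\ell)$,
\[
\frac1N\ln\frac{\E Z^2}{(\E Z)^2}\le\frac12\max_{r\in[-L/\beta-3\sqrt N,\,L/\beta+3\sqrt N]^L}\big[r\cdot V(\kappa)r-|r|^2\big]+o(1)=o(1),
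\]
where the box merely contains all attainable $r$, and the maximum is zero because $\|V(\kappa)\|\le1$. The Paley--Zygmund inequality shows that $Z\ge\E Z/2$ with probability $e^{-o(N)}$. Gaussian concentration of $\ln Z$ then gives $\Psi=0$. $\square$

\state{Lemma 3.} \emph{Let $G(r)=\frac12[r/(1-r)+\ln(1-r)]$. For every $r\in[0,1)^L$,}
\begin{equation}\label{sph}
\Psi(d)\ge\frac14\,r\cdot V(d)r-\sum_\ell G(r_\ell).
\end{equation}
\emph{Since $G(r)=r^2/4+O(r^3)$, we have $\Psi(d)>0$ whenever $\|V(d)\|>1$.}

\medskip
This is a comparison with the spherical model, whose free energy is known \cite{ktj,ac,cm}. We derive the one inequality that we use.

\emph{Proof.} By continuity we may take all $d_\ell>0$. We may also assume that $r$ maximizes the right side of (\ref{sph}) and is not zero. Put $\chi_\ell=1-r_\ell$. The first order conditions give $(Vr)_\ell=r_\ell/\chi_\ell^2$ for every $\ell$, including those with $r_\ell=0$, because $Vr$ has nonnegative entries. By the Perron--Frobenius theorem,
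\begin{equation}\label{stab}
\operatorname{diag}(\chi_\ell^{-2})-V\quad\text{is positive semidefinite.}
\end{equation}
Put $z_\ell=1/\chi_\ell+(V\chi)_\ell$, and let $D_z$ be the $NL\times NL$ diagonal matrix equal to $z_\ell$ on layer $\ell$.

The law of the couplings is invariant under independent rotations of the layers. By Jensen's inequality, $F_N$ can only increase if the average over $\Sigma(d)$ is replaced by the average of $e^{x\cdot Wx/2}$ over the spheres $|x^\ell|^2=N$. Here $W$ is a symmetric Gaussian matrix whose block $(\ell,\ell')$ has entries of variance $V_{\ell\ell'}/N$.

We first bound the spectrum. Two points with $|x^\ell|^2=Nu_\ell$ have overlaps $R_\ell\le u_\ell$, so $u\cdot Vu-R\cdot VR\le2(u-R)\cdot Vu$. The Sudakov--Fernique comparison with linear Gaussian fields then gives, on this set of points,
\[
\E\max\frac{x\cdot Wx}{2N}\le\sum_\ell\sqrt{u_\ell(Vu)_\ell}\le\frac12\sum_\ell\Big[\frac{u_\ell}{\chi_\ell}+\chi_\ell(Vu)_\ell\Big]=\frac{z\cdot u}2 .
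\]
By concentration and a finite net of values of $u$, we have $D_z-W\ge-o(1)$ with probability tending to one. For $t>0$, restrict the Gaussian integral with matrix $D_z+t-W$ to the shells $N\le|x^\ell|^2\le N+1$. This bounds the spherical free energy by
\begin{equation}\label{gauss}
\frac12\sum_\ell(z_\ell+t-1)-\frac1{2N}\ln\det(D_z+t-W)+o(1).
\end{equation}

We now use the Dyson equation for Gaussian matrices with a variance profile \cite{girko}. It states that for nonreal $t$ the normalized traces of the diagonal blocks of $(D_z+t-W)^{-1}$ converge to analytic functions $m_\ell(t)\sim1/t$ that satisfy $1/m_\ell+(Vm)_\ell=z_\ell+t$. By the spectral bound this extends to $t>0$, with $m_\ell(t)>0$. The equation says that $m(t)$ is a stationary point of
\[
\Gamma_t(m)=\sum_\ell\big[(z_\ell+t)m_\ell-\ln m_\ell-1\big]-\tfrac12m\cdot Vm .
\]
Hence $N^{-1}\ln\det(D_z+t-W)\to\Gamma_t(m(t))$, since both have derivative $\sum_\ell m_\ell$ and they agree as $t\to\infty$.

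Moreover, $m_\ell(t)<\chi_\ell$ for all $\ell$ and $t>0$. Otherwise, at the largest $t$ with a contact, we would have $z_\ell+t\le1/\chi_\ell+(V\chi)_\ell=z_\ell$. By (\ref{stab}), $\Gamma_0$ is convex on the box $0<m_\ell\le\chi_\ell$, and it is stationary at $\chi$. Therefore
\[
\Gamma_t(m(t))\ge\Gamma_0(\chi)=\tfrac12\chi\cdot V\chi-\sum_\ell\ln\chi_\ell .
\]
Inserting this in (\ref{gauss}) and letting $t\to0$ gives $\limsup F_N\le\frac14({\bf1}\cdot V{\bf1}-r\cdot Vr)+\sum_\ell G(r_\ell)$, which is (\ref{sph}). $\square$

\medskip
The last property says that a nearly optimal profile with small $\Psi$ nearly solves the paramagnetic equations. This is not automatic, since a maximizer of $\Phi$ might lie on the boundary of the set $\{\Psi=0\}$. The proof compares the Gibbs measure with a planted one, as in quiet planting \cite{kz}. Let $\Delta(d)=\max\Phi-\Phi(d)$, with the maximum taken over all profiles.

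\state{Lemma 4.} \emph{Define $u_\ell$ by $\logit u_\ell=\beta\mu_\ell+c(d_{\ell-1}+d_{\ell+1})$. Then}
\begin{equation}
\sum_\ell(d_\ell-u_\ell)^2\le2e^{\beta^2}\big[\Delta(d)+\Psi(d)\big].
\end{equation}

\emph{Proof.} Consider three laws for the pair $(J,\sigma)$. Under $\nu$, $J$ is the disorder and $\sigma$ has the Gibbs law on $\Sigma(d)$. The law $\nu'$ is the same, except that only the densities of the odd layers are prescribed. Under the planted law $\pi$, $\sigma$ is uniform on $\Sigma(d)$ and the law of $J$ is tilted by $e^{X(\sigma)}/\E e^{X(\sigma)}$. The relative entropies satisfy $H(\nu|\nu')\le N\Delta+o(N)$ and $H(\nu|\pi)=N\Psi_N$.

For a site of an even layer $\ell$, let $h$ be the coefficient of its spin in $X$. Put
\[
\ln\xi_\ell=\beta\mu_\ell+\frac{\beta K}2(d_{\ell-1}+d_{\ell+1}),\qquad Y=\frac{n/\cosh h-\xi_\ell(1-n)}{1+\xi_\ell}.
\]
Each $Y$ takes values in an interval of length one. Under $\nu'$, given $J$ and the odd layers, the $Y$ are independent and have mean zero.

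Under $\pi$, given $\sigma$, the fields $h$ are independent Gaussians. They have variance $v_\ell=\beta^2(d_{\ell-1}+d_{\ell+1})/2\le\beta^2$ and mean $v_\ell\sigma_i^\ell$. On an occupied site, $1/\cosh h$ thus has mean $e^{-v_\ell/2}$. The layer average of $Y$ consequently has mean
\[
\bar Y_\ell=\frac{e^{-v_\ell/2}+\xi_\ell}{1+\xi_\ell}(d_\ell-u_\ell),\qquad |\bar Y_\ell|\ge e^{-\beta^2/2}|d_\ell-u_\ell| .
\]
Let $f=2\sum_{\ell\ \rm even}\bar Y_\ell\sum_iY_i^\ell$ and $q=\sum_{\ell\ \rm even}\bar Y_\ell^2$. The entropy inequality and Hoeffding's lemma give
\[
\E_\nu f\le H(\nu|\nu')+Nq/2,\qquad-\E_\nu f\le H(\nu|\pi)-2Nq+Nq/2 .
\]
Adding these yields $q\le\Delta+\Psi$. The odd layers are treated in the same way. $\square$

\medskip
We can now locate the transition at finite $L$. Suppose that $c<2$, which for $K=-1$ means $T>1/4$. Since $s''\le-4$, the function $A$ is strictly concave. At fixed $\rho\in(0,1)$ it has a unique maximizer $\bar d$, which solves
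\begin{equation}\label{para}
\logit d_\ell=\beta\mu_\ell+c(d_{\ell-1}+d_{\ell+1})
\end{equation}
with $\mu_0$ as Lagrange multiplier. These are the equations of Ref.~\cite{arenzon} with vanishing overlaps. Define
\begin{equation}
Q_0=Q_1=1,\qquad Q_\ell(x)=Q_{\ell-1}(x)-x^2\,\bar d_{\ell-1}^{\,2}\bar d_\ell^{\,2}\,Q_{\ell-2}(x).
\end{equation}

\state{Theorem 1.} \emph{Let $c<2$ and $L\ge2$, and suppose that $\bar d_\ell\ge\hat d$ for all $\ell$. The quenched free energy equals its paramagnetic value, $\max\Phi=A(\bar d)$, if and only if $\beta^2/2$ does not exceed the smallest positive root of $Q_L$.}

\medskip
Indeed, equality holds if and only if $\Psi(\bar d)=0$. By Lemmas 2 and 3 this is equivalent to $\|V(\bar d)\|\le1$. The recursion computes the leading minors of $1-V(\bar d)$ at $x=\beta^2/2$, which proves the theorem. It extends the polynomial criterion of Ref.~\cite{arenzon} to finite gravity and shows that the criterion is exact.

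For a deep column we begin with a constant chemical potential $\mu_\ell=\mu$. By Lemma 1, removing a bond lowers $\Psi$ by at most $\beta^2/4$ and never raises it. Also, $\Psi$ is additive over disconnected pieces. Therefore
\[
P(\mu)=\lim_{L\to\infty}L^{-1}\max\Phi
\]
exists, and it is convex in $\mu$. A \emph{bulk state} at $\mu$ is a subsequential limit, as $L\to\infty$, of profiles with $\Delta=o(L)$. It consists of the number $\psi=\lim\Psi/L$ and of the shift invariant law of the sequence $(d_\ell)_{\ell\in\mathbb Z}$ seen from a uniformly chosen layer. No regularity of this sequence is assumed. A diagonal argument shows that limits of bulk states at $\mu_n\to\mu$ are bulk states at $\mu$.

We call a bulk state \emph{fluid} if $\psi=0$ and \emph{solid} otherwise. By (\ref{order}), it is fluid exactly when the layer average of $\E\langle R_\ell R_{\ell+1}\rangle$ tends to zero. Write $\bE$ for averages in a bulk state. Then
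\begin{equation}\label{value}
P(\mu)=\bE\big[s(d_1)+\beta\mu d_1+c\,d_1d_2\big]-\psi ,
\end{equation}
and cutting the chain into blocks of $b$ layers gives
\begin{equation}\label{blocks}
\bE\,\Psi(d_1,\dots,d_b)\le b\,\psi\le\bE\,\Psi(d_1,\dots,d_b)+\beta^2/4 .
\end{equation}
Together with Lemmas 2--4, this has three consequences.
\begin{itemize}
\item[(a)] If $\kappa(d_\ell)\le T$ almost surely, the state is fluid.
\item[(b)] In a fluid state, almost surely every finite block has $\|V\|\le1$.
\item[(c)] In a fluid state, almost surely (\ref{para}) holds for all $\ell\in\mathbb Z$.
\end{itemize}

Let $a(d)=s(d)+cd^2$, and let $d_f(\mu)$ be the smallest solution of $a'(d)+\beta\mu=0$, that is, of
\begin{equation}\label{df}
\logit d-2cd=\beta\mu .
\end{equation}
Define
\begin{equation}\label{line}
\Tt=\frac2{3-2K+\sqrt{4K^2-4K+9}},\qquad\mu_c(T)=T\ln\frac T{1-T}-\frac12-KT ,
\end{equation}
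with $\mu_c=+\infty$ for $T\ge1$. For $0<T<1$, the inequality $T\ge\Tt$ is equivalent to $2cT(1-T)\le1$. As $K$ goes from $-1$ to $0$, $\Tt$ increases from $(5-\sqrt{17})/4>0.219>\hat d$ to $1/3$. For $T<\Tt$, define $d_s\in(0,T)$ and $d_*$ by
\[
2c\,d_s(1-d_s)=1,\qquad\kappa(d_*)=T .
\]

\state{Theorem 2.} \emph{(i) Let $T\ge\Tt$. For $\mu\le\mu_c$ the only bulk state is the uniform fluid $d_\ell=d_f(\mu)$. For $\mu>\mu_c$ every bulk state is solid. The transition is continuous: as $\mu\downarrow\mu_c$, we have $\psi\to0$ and $\bE(d_1-T)^2\to0$.}

\emph{(ii) Let $T<\Tt$. Then $d_*>d_s$. Every fluid state is uniform, with density $d_f(\mu)\le d_s$. Every solid state has a positive fraction of layers with density above $d_*$. All states are fluid for sufficiently negative $\mu$, and all are solid for $\beta\mu>-a'(d_s)$.}

\medskip
\emph{Proof.} The main step is a bound on $\Phi$ that decouples the layers. Suppose that $c>0$ and $T<1$, and put $\theta^2=4cT^2=1+2KT\in(0,1]$. Split each density as $d=u+e$, with $u=\min(d,T)$ and $e=(d-T)_+$. In Lemma 3 choose
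\begin{equation}\label{choice}
r_\ell=\theta e_\ell/d_\ell ,
\end{equation}
with $r_\ell=0$ if $d_\ell=0$. Then $\frac14r\cdot Vr=c\sum_\ell e_\ell e_{\ell+1}$, which exactly cancels the coupling between the excess densities in $A$. What remains of the coupling obeys
\[
dd'-ee'=uu'+ue'+eu'\le\tfrac12(u^2+u'^2)+T(e+e').
\]
Hence, for every profile,
\begin{equation}\label{U}
\Phi(d)\le\sum_\ell\big[U(d_\ell)+\beta\mu d_\ell\big],\qquad U(d)=s(d)+c(u^2+2Te)+G(\theta e/d).
\end{equation}
The function $U$ is continuously differentiable on $(0,1)$ and equals $a$ on $[0,T]$. For $d>T$, the last term of $U$ has derivative
\[
\frac{\theta^2T}{2(d-\theta e)^2}\cdot\frac ed .
\]
Here $d-\theta e\ge T$ is nondecreasing and $(e/d)'=T/d^2$. Therefore
\begin{equation}\label{U2}
U''(d)\le-\frac1{d(1-d)}+\frac{\theta^2}{2d^2}\qquad(d>T).
\end{equation}

(i) If $T<1$, the left side of (\ref{df}) increases strictly on $(0,T]$, and it equals $\beta\mu_c$ at $d=T$. Thus $d_f\le T$ if and only if $\mu\le\mu_c$. Suppose that $\mu\le\mu_c$. Then $\kappa(d_f)\le T$, and the uniform profile gives $P\ge a(d_f)+\beta\mu d_f$ by Lemma 2.

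If $c<2$, expand (\ref{value}) around $d_f$, using $s''\le-4$. This gives
\[
P\le a(d_f)+\beta\mu d_f-(2-|c|)\,\bE(d_1-d_f)^2 ,
\]
so the state is uniform.

If $c\ge2$, then $T<1/2$, and we use $2cT(1-T)\le1$ twice. For $d<T$ it gives $U''=2c-1/[d(1-d)]<0$. For $d>T$ it gives $\theta^2/2\le T/(1-T)<d/(1-d)$, so that $U''<0$ by (\ref{U2}). Hence $U(d)+\beta\mu d$ is strictly concave, with its maximum at $d_f$. By (\ref{U}) the state is again uniform. In both cases it is fluid by (a).

Next, we claim that at any $T$ and $\mu$ a solution of (\ref{para}) on $\mathbb Z$ satisfies
\begin{equation}\label{above}
d_\ell\ge d_f(\mu)\quad\text{for all }\ell .
\end{equation}
For $c\ge0$, the infimum $\underline d>0$ satisfies $\logit\underline d-2c\underline d\ge\beta\mu$, so $\underline d\ge d_f$. For $c<0$, the equation is a contraction in the supremum norm, with constant $|c|/2\le1/8$, so its only solution is $d_\ell=d_f$. This proves the claim.

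Now let $\mu>\mu_c$. By (c) and (\ref{above}), a fluid state would have $d_\ell\ge d_f>T$. A block of $b$ layers would then have $\|V\|\ge\beta^2d_f^2\cos[\pi/(b+1)]$, which exceeds one for large $b$. This contradicts (b), so every state is solid. Continuity follows because any limit of bulk states as $\mu\downarrow\mu_c$ is the unique state at $\mu_c$.

(ii) Here $c>2$ and $T<1/3$. We first check that $\kappa(d_s)<T$. This is immediate if $d_s\ge\hat d$. Otherwise $9-7d_s>7.5$, and $\theta^2\ge1+2K\Tt=2\Tt/(1-\Tt)>0.56$. It follows that
\[
\kappa(d_s)^2=\frac{2d_s(1-d_s)}{9-7d_s}=\frac{4T^2}{\theta^2(9-7d_s)}<T^2 .
\]
Thus $d_*>d_s$, and the statement about solid states is (a).

Consider a fluid state. If $\beta\mu>-a'(d_s)$, then $d_f>1-d_s>T$, which contradicts (b) as before. Hence $d_f\le d_s$, and
\[
\beta\mu\le-a'(d_s)=\logit d_s-\frac1{1-d_s}<-\ln2-1<-\sqrt2 .
\]
Applying (b) to three consecutive layers gives $\beta^2d_\ell(d_{\ell-1}+d_{\ell+1})/2\le\sqrt2$. If $d_\ell\ge1/2$, this implies $c(d_{\ell-1}+d_{\ell+1})\le\sqrt2$. Then (\ref{para}) gives $\logit d_\ell<0$, a contradiction. With (\ref{above}), we conclude that $d_f\le d_\ell<1/2$ for all $\ell$.

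Put $d^\lambda_\ell=d_f+\lambda(d_\ell-d_f)$ for $0\le\lambda\le1$, and
\[
f(\lambda)=\bE\big[s(d_1^\lambda)+\beta\mu d_1^\lambda+c\,d_1^\lambda d_2^\lambda\big].
\]
Both $d^0$ and $d^1$ solve (\ref{para}), so shift invariance gives $f'(0)=f'(1)=0$. Moreover, $s'''>0$ on $(0,1/2)$. Unless $d_\ell=d_f$ almost surely, we thus have
\[
f'''(\lambda)=\bE\big[s'''(d_1^\lambda)(d_1-d_f)^3\big]>0 .
\]
Then $f'$ is strictly convex, hence negative on $(0,1)$, and $P=f(1)<f(0)$. This is impossible, because $\kappa(d_f)<T$ and Lemma 2 give $P\ge f(0)$. The fluid state is therefore uniform.

Finally, $U=a$ is strictly concave on $[0,d_s]$, and $U'$ is bounded above on $[d_s,1)$. For sufficiently negative $\mu$, the unique maximizer of $U(d)+\beta\mu d$ is therefore $d_f<d_s$. By (\ref{U}) and (a), the only bulk state is then the uniform fluid. $\square$

\medskip
We now restore gravity, with $g>0$ and fixed $\rho\in(0,1)$. Cutting the column into blocks shows that the unconstrained maximum of $\Phi/L$ tends to $\int_0^1P(\mu_0+gy)\,dy$. This function of $\mu_0$ is convex and differentiable. The mean density of the unconstrained maximizers thus tends to $\rho$ if
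\begin{equation}\label{mu0}
P(\mu_0+g)-P(\mu_0)=\beta g\rho .
\end{equation}
A solution $\mu_0$ exists because $P(\mu)-\beta\max(\mu,0)$ is bounded. Changing $o(L)$ layers then enforces the constraint exactly, at a cost $o(L)$. Hence the equilibrium profiles at fixed $\rho$ have $\Delta=o(L)$.

Up to a bounded error for each cut, $\Delta$ is the sum of the nonnegative values of $\Delta$ for the pieces. So every window of $\eta L$ layers also has $\Delta=o(L)$. Replacing $\mu_\ell$ by a constant in such a window changes $\Phi$ by at most $\beta g\eta$ per layer. Letting $L\to\infty$ and then $\eta\to0$, we find that the column at depth $y=\ell/L$ is in a bulk state at $\mu_0+gy$. Lemma 1, applied to the bonds of the window, identifies $\psi=0$ with the vanishing of the local overlap.

Theorem 2 therefore describes the column. For $\Tt\le T<1$ there is at most one interface, at depth $y_c=(\mu_c-\mu_0)/g$. It is continuous, and the density there is exactly $T$. Above it, the profile is given by
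\begin{equation}
g\,(y_c-y)=\mu_c-T\big[\logit d(y)-2c\,d(y)\big].
\end{equation}
In the fluid, $P=-\ln(1-d_f)-c\,d_f^2$. By (\ref{mu0}), the whole column is fluid if and only if $\rho\le\rho_c$, where
\begin{equation}\label{rhoc}
\rho_c(T,g)=\frac Tg\Big[\ln\frac{1-d_{\rm top}}{1-T}-c\,(T^2-d_{\rm top}^2)\Big],\qquad d_{\rm top}=d_f(\mu_c-g).
\end{equation}
This is the exact critical line of the deep column. At $\rho_c=1/2$ it is solved by $d_{\rm top}=1-T$, and for $K=-1$ it becomes
\begin{equation}
g=2T_c\ln\frac{T_c}{1-T_c}+\frac{(2T_c-1)^2}{2T_c}.
\end{equation}
For $g=1$ this gives $T_c\approx0.666$, to be compared with the extrapolated value $0.66$ \cite{arenzon}.

For $T<\Tt$, the fluid density never exceeds $d_s$, while every solid region contains layers denser than $d_*>d_s$. The profile cannot pass continuously from one phase to the other. Note also that, by (a) and (c), no bulk state has zero density at any $T>0$. Layers that appear empty, as the top layers do below $T_F\simeq0.11$ in Ref.~\cite{arenzon}, are thus never exactly so.

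The same bounds apply to a single layer coupled to itself. Its Hamiltonian is
\[
{\cal H}=-\sum_{i<j}\Big(J_{ij}\sigma_i\sigma_j+\frac KNn_in_j\Big)-\mu\sum_in_i ,
\]
with couplings of variance $1/N$. For $K=0$ this is the GS model, up to a shift of $\mu$ by $T\ln2$. Lemmas 1--3 hold with the same proofs and the scalar $V=\beta^2d^2$. The equilibrium density maximizes $a(d)+\beta\mu d-\Psi(d)$.

\state{Theorem 3.} \emph{In the one-layer model with $\Tt\le T<1$, the equilibrium is paramagnetic ($\Psi=0$) if and only if $\mu\le\mu_c(T)$, and the density is continuous at $\mu_c$. For $T<\Tt$, the density leaves the paramagnetic branch by a jump across the whole interval $(d_s,d_*)$.}

\medskip
\emph{Proof.} Let $T\ge\Tt$. Then $\Psi=0$ on $[0,T]$ and $\Psi>0$ on $(T,1]$. The function $a-\Psi$ is bounded above by a strictly concave function that agrees with it on $[0,T]$. This function is $a$ if $c<2$, and it is $U$ if $c\ge2$, by the choice (\ref{choice}). For $\mu\le\mu_c$ the unique maximizer is therefore $d_f$, and the maximizers tend to $T$ as $\mu\downarrow\mu_c$.

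For $d>T$, multiply the couplings by $\lambda$. The function $F_N$ is convex in $\lambda$, and by Lemma 2 it tends to $\lambda^2\beta^2d^2/4$ for $0\le\lambda\le T/d$. The tangent at $\lambda=T/d$ gives $\Psi(d)\le(\beta d-1)^2/4$. For $\mu>\mu_c$, the function to be maximized thus increases strictly up to and slightly beyond $d=T$. Every maximizer exceeds $T$ and has $\Psi>0$.

For $T<\Tt$, the function $a-\Psi$ equals $a$ on $[0,d_*]$ and is strictly convex on $(d_s,d_*)$, where $d_*\le T<1/2$. No maximizer lies in this interval. The maximizers increase from $0$ to $1$ with $\mu$, so they jump across it. $\square$

\medskip
For $K=0$ this proves the predicted tricritical temperature $1/3$. It also settles, for all $T\ge1/3$, the regions of the GS phase diagram left open in Ref.~\cite{panchenko}.

In conclusion, the continuous part of the fluidization boundary of the layered FLG is given exactly by (\ref{line}) and (\ref{rhoc}), whatever the pattern of replica symmetry breaking in the solid. No oscillating profile preempts it. It ends at $\Tt$, below which a density gap opens. The decisive fact is that the trial overlaps (\ref{choice}) decouple the layers and give a concave bound throughout the range in which the fluid is locally stable up to $d=T$.

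Several questions remain. We have not evaluated $P(\mu)$ in the solid, and this function enters the interface depth through (\ref{mu0}). We have not proved that it equals the one-layer Parisi value. Below $\Tt$ we do not locate the discontinuous transition. For the layered model in that range, we also do not exclude several interfaces, or dense layers that first appear as widely spaced sheets. The formula of Ref.~\cite{bchim} is a natural starting point for these problems. Stronger repulsion, which can produce sublattice order \cite{sna}, and the attraction that models wet powders would each require a different choice in (\ref{choice}).

\begin{thebibliography}{99}
\bibitem{jaeger} H. M. Jaeger, S. R. Nagel and R. P. Behringer, Rev. Mod. Phys. {\bf68}, 1259 (1996).
\bibitem{nicodemi} M. Nicodemi, A. Coniglio and H. J. Herrmann, Phys. Rev. E {\bf55}, 3962 (1997).
\bibitem{arenzon} J. J. Arenzon, \emph{Replica theory of granular media}, arXiv:cond-mat/9806328.
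\bibitem{gs} S. K. Ghatak and D. Sherrington, J. Phys. C {\bf10}, 3149 (1977).
\bibitem{ans} J. J. Arenzon, M. Nicodemi and M. Sellitto, \emph{Equilibrium properties of the Ising frustrated lattice gas}, arXiv:cond-mat/9607026.
\bibitem{sna} M. Sellitto, M. Nicodemi and J. J. Arenzon, \emph{The Blume--Emery--Griffiths spin glass model}, arXiv:cond-mat/9704142.
\bibitem{cl} A. Crisanti and L. Leuzzi, arXiv:cond-mat/0204349 and arXiv:cond-mat/0402243.
\bibitem{panchenko} D. Panchenko, \emph{Free energy in the generalized Sherrington--Kirkpatrick mean field model}, arXiv:math/0405362, Sec.~2.1.
\bibitem{abcm} D. Alberici, A. Barra, P. Contucci and E. Mingione, J. Stat. Phys. {\bf180}, 665 (2020); D. Alberici, P. Contucci and E. Mingione, Ann. Henri Poincar\'e {\bf22}, 2619 (2021).
\bibitem{cim} H.-B. Chen, V. Issa and J.-C. Mourrat, \emph{Free energy of non-convex multi-species spin glasses with centered Ising spins}, arXiv:2606.16636.
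\bibitem{cm} H.-B. Chen and J.-C. Mourrat, \emph{Free energy of non-convex multi-species spherical spin glasses}, arXiv:2609.32710.
\bibitem{bchim} J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, \emph{Free energy of non-convex vector spin glasses}, arXiv:2610.18744.
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf34}, 335 (1973).
\bibitem{pwbm} A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra, \emph{Optimality and sub-optimality of PCA I: spiked random matrix models}, arXiv:1807.00891.
\bibitem{ktj} J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev. Lett. {\bf36}, 1217 (1976).
\bibitem{ac} A. Auffinger and W.-K. Chen, J. Stat. Phys. {\bf157}, 40 (2014).
\bibitem{girko} V. L. Girko, \emph{Theory of Stochastic Canonical Equations} (Kluwer, Dordrecht, 2001); D. Shlyakhtenko, Int. Math. Res. Not. {\bf1996}, 1013.
\bibitem{kz} F. Krzakala and L. Zdeborov\'a, Phys. Rev. Lett. {\bf102}, 238701 (2009).
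\end{thebibliography}

\end{document}
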